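# Optimal low-energy Hamiltonians for the CuO₂ plane: $t'$, $t''$, $t^{(3)}$, and $t_\perp(\mathbf k)$.

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a 1-band Hamiltonian of given hopping range can describe the conduction band of the generic 4-band model of a CuO₂ plane near the Fermi level, and we construct Hamiltonians which reach this limit. Let the hoppings extend to the lattice vector $(n,1)$. With the Fermi surface exact, the smallest possible relative error of the Fermi velocity is then $1/T_n(\xi)$, where $T_n$ is the Chebyshev polynomial and $\xi$ is an explicit function of the band parameters. In a window $\epsilon_F\pm\delta$, the smallest possible energy error is $\delta/T_n(\xi)$, to within a factor $\exp(Cn\sqrt\delta)$. For LDA parameters, each further Cu-Cu step reduces the velocity error by a factor 10–13, whereas approximations to the entire band cannot converge faster than by a factor 1.22 per step. Third-neighbor hopping $t''$ alone does not improve on the $t$-$t'$ model for narrow windows. Together with the fourth-neighbor hopping $t^{(3)}$, it reduces the velocity error from 15–19% to 1–2%. The same constant $1/T_n(\xi)$ governs the inter-plane hopping $t_\perp(\mathbf k)$. Finally, we find the exact rate of convergence for multi-band Hamiltonians with an irreducible Fermi curve.

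## 1 Introduction.

There is broad agreement about the single-particle description of a flat CuO₂ plane. Andersen, Liechtenstein, Jepsen, and Paulsen [1] reduced the LDA bands to an 8-band Hamiltonian, whose $\sigma$-part has the four orbitals $\mathrm{Cu}_{x^2-y^2}$, $\mathrm{Cu}_s$, $\mathrm O_x$, and $\mathrm O_y$. From this part they derived a 1-band Hamiltonian with $t''\approx t'/2$, and an inter-plane hopping proportional to $v^2(1-2ru)^{-2}$. Here $u$ and $v$ are half the sum and half the difference of $\cos k_y$ and $\cos k_x$, and $r\approx t'/t$. These forms underlie the material trend of Pavarini et al. [2] and remain in use [3].

Later work has refined the hopping integrals by NMTO downfolding and Wannier functions [2, 4, 5], by fitting [6], and by Fourier transformation of a multi-orbital band [7]. The last study found that perturbative downfolding converges poorly and that long-ranged hoppings must be kept. The importance of longer hoppings has recently been stressed for the Emery model as well [8]. It is also known that each single constant-energy contour of the 4-band model has exactly the $t$-$t'$ form, though with energy-dependent coefficients [1, 9].

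However, none of these procedures tells us what the *best* Hamiltonian of a given range is, or how good it can be. We know of no lower bound on the error. The Fourier series of the entire band is not the answer, because its convergence is limited by the near-cusp at $\Gamma$, far below the Fermi level.

We have therefore treated the reduction to one band as a minimax problem. For the 4-band model it can be solved, because in suitable coordinates all constant-energy contours are straight lines.

We first describe these lines (Sect. 2) and classify the possible hopping ranges (Sect. 3). We then obtain the optimal Hamiltonian of every range in closed form (Sect. 4), and prove matching upper and lower bounds for a finite energy window (Sect. 5). In a $\pm100$ meV example, our fourth-neighbor Hamiltonian errs by less than 5.1 meV, while *every* $t$-$t'$-$t''$ Hamiltonian errs by at least 13 meV. Sect. 6 treats the bi-layer, and Sect. 7 treats more general Hamiltonians, such as the 8-band one. The tools are classical approximation theory [10, 11]. All errors are measured against the parent multi-band model, and all numbers are evaluations of the expressions given below. Interactions, and hence $J_\perp$, are not considered.

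## 2 Constant-energy contours.

We set the lattice constant to unity. The 4-band Hamiltonian [1] has the diagonal $(\epsilon_d,\epsilon_s,\epsilon_p,\epsilon_p)$ and the off-diagonal elements

$$H_{dx}=2t_{pd}\sin\tfrac{k_x}2,\quad H_{dy}=-2t_{pd}\sin\tfrac{k_y}2,\quad H_{sx}=2t_{sp}\sin\tfrac{k_x}2,\quad H_{sy}=2t_{sp}\sin\tfrac{k_y}2 .$$

For examples we take the LDA values of Ref. [1]: $\epsilon_d=0$, $\epsilon_p=-0.9$, $\epsilon_s=6.5$, $t_{pd}=1.6$, and $t_{sp}=2.3$ eV. With $x=\sin^2(k_x/2)$ and $y=\sin^2(k_y/2)$, our coordinates are

$$w=x+y=1-u,\qquad z=4xy=w^2-v^2 .$$

They determine $\mathbf k$ up to the symmetries of the square. The Brillouin zone is $0\le w\le2$, $|v|\le\min(w,2-w)$. We also need the scattering functions [1]

$$d(\epsilon)=\frac{(\epsilon-\epsilon_d)(\epsilon-\epsilon_p)}{4t_{pd}^2},\qquad s(\epsilon)=\frac{(\epsilon_s-\epsilon)(\epsilon-\epsilon_p)}{4t_{sp}^2}.$$

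Elimination of the oxygen orbitals gives $\det(\epsilon-H)=16t_{pd}^2t_{sp}^2F$, where

$$F=(w-d)(w+s)-v^2=z+pw-q,\qquad p\equiv s-d,\quad q\equiv sd. \tag{1}$$

Each contour $F=0$ is thus a straight line in the $(w,z)$-plane.

We consider energies with $\max(\epsilon_p,\epsilon_d)<\epsilon<\epsilon_s$ and $d(\epsilon)<2$. By the min-max principle, the two lowest eigenvalues of $H$ are at most $\epsilon_p$ and the highest is at least $\epsilon_s$. The conduction band $\epsilon(\mathbf k)$ is the remaining one, so that

$$F(\epsilon,\mathbf k)=[\epsilon(\mathbf k)-\epsilon]\,M(\epsilon,\mathbf k),\qquad M>0. \tag{2}$$

On a contour, $v^2=(w-d)(w+s)$. The conditions $v^2\ge0$, $v^2\le w^2$, and $v^2\le(2-w)^2$ become $w\ge d$, $pw\le q$, and $(4+p)w\le4+q$. Hence $w$ runs through the interval

$$I(\epsilon)=[d,w_+],\qquad \frac1{w_+}=\max\left(\frac pq,\ \frac{4+p}{4+q}\right), \tag{3}$$

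from the node to the anti-node. This interval has positive length. Its ends are Lipschitz functions of $\epsilon$, also at the saddle-point energy.

From now on, $d,s,p,q,I$, and the energy derivatives $\dot d,\dot s$ are taken at $\epsilon_F$ unless stated otherwise. We define

$$\Phi=F(\epsilon_F,\mathbf k),\qquad G(w)=-\partial_\epsilon F(\epsilon_F,\mathbf k)=(\dot d-\dot s)(w-w_0),\qquad w_0=-\frac{\dot ds+\dot sd}{\dot d-\dot s}. \tag{4}$$

On the Fermi surface (FS), Eq. (2) shows that $G>0$ and $\nabla\Phi=G\nabla\epsilon$. We assume $\dot d\ne\dot s$; otherwise $G$ is constant and the $t$-$t'$ model $\epsilon_F+\Phi/G$ has the exact FS and velocities. The point $w_0$, where neighboring contour lines cross, then lies outside $I$. Let $\bar w$ be the midpoint of $I$ and $\ell$ its half-length. All our results are expressed through

$$\xi=\frac{|\bar w-w_0|}{\ell}\equiv\cosh\kappa>1,\qquad \tau(w)=\xi\,\frac{\bar w-w}{\bar w-w_0}. \tag{5}$$

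The function $\tau$ maps $I$ onto $[-1,1]$ and $w_0$ onto $\xi$.

We shall use two Fermi levels: the saddle-point, which is the example of Ref. [1], and 2 eV, which gives a hole-like FS.

| $\epsilon_F$/eV | $d$ | $s$ | $\dot d\cdot$eV | $\dot s\cdot$eV | $w_+$ | $w_0$ | $\xi$ | $e^\kappa$ |
|---|---|---|---|---|---|---|---|---|
| 1.531 | 0.3634 | 0.5709 | 0.3869 | 0.1200 | 1 | −0.991 | 5.254 | 10.4 |
| 2 | 0.5664 | 0.6167 | 0.4785 | 0.0756 | 1.0738 | −0.839 | 6.539 | 13.0 |

## 3 Hopping range.

An orthogonal 1-band Hamiltonian is a real Fourier sum $h(\mathbf k)$ over a finite set $\mathcal R$ of lattice vectors $(a,b)$. We take $\mathcal R$ to have the symmetry of the square. Averaging $h$ over this symmetry increases none of the errors considered below, so we take $h$ symmetric too. With the signs of Ref. [1],

$$\begin{aligned}h={}&\langle\epsilon\rangle-2t(\cos k_x+\cos k_y)+4t'\cos k_x\cos k_y-2t''(\cos2k_x+\cos2k_y)\\&+4t^{(3)}(\cos k_x\cos2k_y+\cos k_y\cos2k_x)+\dots\end{aligned}$$

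We say that $\mathcal R$ has *index* $n\ge1$ if

* it contains the octagon $|a|,|b|\le n$, $|a|+|b|\le n+1$, and
* it contains nothing outside the square $|a|,|b|\le n$, except possibly $(\pm(n+1),0)$ and $(0,\pm(n+1))$.

This covers truncation after any neighbor shell from the second onwards, with $n$ the largest integer for which $(n,1)$ is kept. Truncation after the 2nd or 3rd neighbors has index 1, after the 4th to 6th index 2, and after the 7th to 9th index 3.

Since $\cos ak_x$ is a polynomial of degree $|a|$ in $x$, the hoppings in the square give a symmetric polynomial of degree at most $n$ in each of $x$ and $y$. This is a polynomial of *total* degree at most $n$ in $w$ and $z$. The extra axial hoppings add a multiple of $x^{n+1}+y^{n+1}$, which differs from $w^{n+1}$ by a polynomial of the same kind. Every Hamiltonian of index $n$ therefore has the form

$$h=\alpha w^{n+1}+P(w,z),\qquad \deg P\le n. \tag{6}$$

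Conversely, $\Phi^jw^m$ contains only monomials $x^ay^b$ with $a,b\le j+m$ and $a+b\le2j+m$. Its hoppings thus lie in the octagon whenever

$$j\ge1,\qquad 2j+m\le n+1. \tag{7}$$

We shall repeatedly use Chebyshev's inequality [10]. For a real polynomial $\rho$ of degree at most $n$, and $\xi>1$,

$$|\rho(\xi)|\le T_n(\xi)\max_{[-1,1]}|\rho|,\qquad T_n(\cosh\kappa)=\cosh n\kappa, \tag{8}$$

with equality only for multiples of $T_n$.

## 4 Optimal 1-band Hamiltonians.

We now show the following. *Among all Hamiltonians of index $n$ which equal $\epsilon_F$ on the FS, the smallest value of the maximal relative error of the Fermi velocity is $1/T_n(\xi)$. It is attained by*

$$h_n=\epsilon_F+\Phi\,Q_n(w),\qquad Q_n(w)=\frac1{G(w)}\left[1-\frac{T_n(\tau(w))}{T_n(\xi)}\right]. \tag{9}$$

In particular, no finite range gives both the FS and the velocities exactly.

Insert $z=q-pw$ in (6). The result must equal $\epsilon_F$ on $I$, and hence for all $w$. This forces $\alpha=0$ and $P-\epsilon_F=\Phi Q$, where $Q(w,z)$ has degree at most $n-1$. On the FS,

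$$\nabla h=Q\,\nabla\Phi=QG\,\nabla\epsilon .$$

The relative velocity error is therefore $\rho=1-QG$. Along the Fermi line, this is a polynomial of degree at most $n$ in $w$. Since $G(w_0)=0$, it satisfies $\rho(w_0)=1$, and (8) gives $\max_I|\rho|\ge1/T_n(\xi)$.

The bracket in (9) vanishes at $w_0$, so $Q_n$ is a polynomial of degree $n-1$. By (7), $h_n$ has hoppings in the octagon only. Its error is $T_n(\tau)/T_n(\xi)$, which attains the bound. ($Q_n$ is the polynomial familiar from Chebyshev iteration for linear equations.)

We must also check that $h_n$ has no spurious FS sheets. $Q_n$ is a positive multiple of $[T_n(\xi)-T_n(\tau)]/(\xi-\tau)$. For odd $n$ this is positive for all real $\tau$, and for even $n$ it is positive for $\tau>-\xi$. In both examples,

$$|\tau(w)|<\xi\quad\text{for }0\le w\le2. \tag{10}$$

Whenever (10) holds, $Q_n>0$ throughout the zone for every $n$. By (2), $h_n$ then has exactly the same occupied states as the 4-band model.

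For the hopping integrals, write

$$\Phi=\cos k_x\cos k_y-c(\cos k_x+\cos k_y)+g,\qquad c=1+\tfrac12(s-d),\quad g=(1-d)(1+s).$$

For $n=1$, $Q_1=1/G(\bar w)$, so that $t=c/[2G(\bar w)]$, $t'=1/[4G(\bar w)]$, and $t''=0$. For $n=2$, $Q_2=\beta(\gamma+u)$ with

$$\gamma=2\bar w-w_0-1,\qquad \beta^{-1}=(\dot d-\dot s)\left[(\bar w-w_0)^2-\tfrac12\ell^2\right].$$

Multiplying out gives $\langle\epsilon\rangle=\epsilon_F+\beta(\gamma g-c/2)$ and

$$t=\beta\left(\frac{\gamma c}2-\frac g4-\frac18\right),\qquad t'=\frac{\beta(\gamma-c)}4,\qquad t''=\frac{\beta c}8,\qquad t^{(3)}=\frac\beta{16}. \tag{11}$$

The relation $t^{(3)}=t''/2c$ holds for any $\beta$ and $\gamma$. It is therefore obeyed by every fourth-neighbor Hamiltonian with the exact FS. Our examples give:

| $\epsilon_F$/eV | $t$ | $t'$ | $t''$ | $t^{(3)}$ | $1/T_1$ | $1/T_2$ | $1/T_3$ | $1/T_4$ |
|---|---|---|---|---|---|---|---|---|
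| 1.531 | 508 | 85 | 188 | 85 | 19.0% | 1.84% | 0.18% | 0.017% |
| 2 | 418 | 104 | 117 | 57 | 15.3% | 1.18% | 0.091% | 0.007% |

The hoppings are those of $h_2$, in meV.

Let us compare with the rule $t''\approx t'/2$. Along the FS, any $t$-$t'$-$t''$ Hamiltonian is a quadratic in $w$ with leading coefficient $-16t''$. Such a quadratic deviates from every constant by at least $8|t''|\ell^2$ somewhere on $I$. For the saddle-point example, Ref. [1] has $t''\approx95$ meV. This misplaces part of the FS by about 77 meV or more, however $\langle\epsilon\rangle$, $t$, and $t'$ are readjusted.

We may also compare with approximations to the *entire* band, such as truncated Wannier Hamiltonians. Along the zone diagonal,

$$\epsilon=\tfrac12(\epsilon_p+\epsilon_d)+\sqrt{\tfrac14(\epsilon_p-\epsilon_d)^2+4t_{pd}^2(1-\cos k_x)},$$

which has a branch point at $\cos k_x=1+(\epsilon_p-\epsilon_d)^2/16t_{pd}^2=1.0198$. A Hamiltonian with $|a|+|b|\le N$ is a polynomial of degree $N$ in $\cos k_x$ there. By Bernstein's theorem [10], errors bounded by a constant times $R^{-N}$ require analyticity inside the ellipse with foci $\pm1$ and semi-axis sum $R$. Hence $R\le1.22$. For $h_n$, which has $N=n+1$, the corresponding factor is $e^\kappa=10.4$ or $13.0$. The price is paid at high energies: for $\epsilon_F=2$ eV, $h_2$ places $\Gamma$ at 0.8 eV below $\epsilon_F$ instead of 2 eV.

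## 5 Finite energy window.

We now drop the requirement of an exact FS and consider

$$E_{\mathcal R}(\delta)=\inf_h\ \max_{|\epsilon(\mathbf k)-\epsilon_F|\le\delta}|h(\mathbf k)-\epsilon(\mathbf k)| ,$$

where $h$ runs over all Hamiltonians with hoppings in $\mathcal R$. Below, $C$ denotes constants which depend only on the band parameters and $\epsilon_F$. The result is that *there are $C$ and $\delta_0>0$ such that, for every $n$, every $\mathcal R$ of index $n$, and every $0<\delta<\delta_0$,*

$$\frac{\delta}{T_n(\xi)}\,e^{-Cn\delta}\ \le\ E_{\mathcal R}(\delta)\ \le\ \frac{\delta}{T_n(\xi)}\,e^{Cn\sqrt\delta}. \tag{12}$$

Thus (9) gives the exact leading term as $\delta\to0$, and $t''$ alone leaves this term unchanged. Moreover, narrowing the window does not make the convergence in $n$ arbitrarily fast. The exponential rate saturates at $\kappa$.

*Lower bound.* Take two energies $\epsilon_1<\epsilon_2$ in the window, with contour lines $z_i(w)=q_i-p_iw$ which cross at $w_{12}=(q_2-q_1)/(p_2-p_1)$. Suppose that $I(\epsilon_1)$ and $I(\epsilon_2)$ overlap in an interval with midpoint $\bar w_{12}$ and half-length $\ell_{12}>0$. The crossing lies outside this overlap, because no $\mathbf k$ belongs to both contours.

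Subtract the errors of $h$ on the two contours at equal $w$. The $\alpha$-term of (6) cancels, and we are left with

$$D(w)=P(w,z_2(w))-P(w,z_1(w))-(\epsilon_2-\epsilon_1).$$

This polynomial has degree at most $n$. On the overlap it is bounded by twice the maximal error of $h$, and $D(w_{12})=\epsilon_1-\epsilon_2$. From (8),

$$E_{\mathcal R}(\delta)\ge\frac{\epsilon_2-\epsilon_1}{2\,T_n(\xi_{12})},\qquad \xi_{12}=\frac{|\bar w_{12}-w_{12}|}{\ell_{12}}. \tag{13}$$

This bound does not require $\delta$ to be small. For $\epsilon_{1,2}=\epsilon_F\mp\delta$ we have $\xi_{12}=\xi+O(\delta)$. Since $d\ln T_n/d\xi\le n/\sinh\kappa$, the left-hand side of (12) follows.

*The error of $h_n$.* With $\Delta=\epsilon(\mathbf k)-\epsilon_F$, the secular equation reads

$$\Phi=G(w)\Delta-\Delta^2B(\Delta,w), \tag{14}$$

where $B$ is the polynomial formed by the higher Taylor coefficients of $F$. Hence, exactly,

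$$h_n-\epsilon(\mathbf k)=-\Delta\,\frac{T_n(\tau)}{T_n(\xi)}-\Delta^2B\,Q_n . \tag{15}$$

For fixed $n$, this is at most $\delta/T_n(\xi)+O(\delta^2)$ in the window.

As an example, take $\epsilon_F=2$ eV and $\delta=0.1$ eV. The two edge contours overlap in $[0.6152,1.0555]$ and cross at $w_{12}=-0.8384$, so that $\xi_{12}=7.60$. By (13), every $t$-$t'$-$t''$ Hamiltonian errs by at least 13 meV. On the other hand, in this window $0.519\le w\le1.094$, $|T_2(\tau)|\le1.82$, and $|B|\le(0.145w+0.072)\ \mathrm{eV}^{-2}$. With $T_2(\xi)=84.5$ and $Q_2=0.9126\,(2.479-w)$ eV, the two terms of (15) are below 2.16 and 2.94 meV. The error of $h_2$ is therefore below 5.1 meV.

*Upper bound for all $n$.* We must remove the $\Delta^2$-term of (15). Put $\Delta=G\zeta$ in (14), which becomes $\zeta-\zeta^2B=\Phi/G^2$. Let $w\ne w_0$ range over a bounded complex domain, and choose $\zeta_0$ such that $|\zeta B|\le\frac12$ for $|\zeta|\le\zeta_0$. By Rouché's theorem, there is exactly one root with $|\zeta|<\zeta_0$ when $|\Phi/G^2|<\zeta_0/2$, and it is analytic. Cauchy's estimate then gives

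$$\Delta=\sum_{j\ge1}a_j(w)\Phi^j,\qquad a_1=1/G,\qquad |a_j|\le C^j|G|^{1-2j}. \tag{16}$$

In the window, $|\Phi|\le C\delta$ and $G$ is bounded away from zero. For small $\delta$, this root is therefore the conduction band.

Let $I'$ be the smallest interval containing all $I(\epsilon)$ of the window, and define $\tau'$ and $\kappa'=\kappa+O(\delta)$ from it as in (5). On the ellipse $\tau'=\cosh(\kappa'-\eta+i\theta)$, with $|\theta|\le\pi$ and $0<\eta\le\kappa'/2$,

$$|G|\propto\left|\sinh\tfrac12(\eta-i\theta)\,\sinh\left(\kappa'-\tfrac12\eta+\tfrac i2\theta\right)\right|\ge C^{-1}\sqrt{\eta^2+\theta^2}.$$

For $j\ge2$, the $m$-th Chebyshev coefficient of $a_j$ on $I'$ is consequently at most

$$\frac{e^{-m(\kappa'-\eta)}}\pi\int_{-\pi}^\pi|a_j|\,d\theta\ \le\ C^j\eta^{2-2j}e^{-m(\kappa'-\eta)}. \tag{17}$$

Let $A_j$ be the Chebyshev series of $a_j$ truncated at degree $n+1-2j$, with $A_j=0$ if this degree is negative. Summing the tail of (17), we obtain $|a_j-A_j|\le C^j\eta^{2-2j}e^{-n(\kappa'-\eta)}$ on $I'$. Let $A_1$ be the polynomial $Q_n$ constructed for $I'$. By (7),

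$$h=\epsilon_F+\sum_{j\ge1}A_j(w)\Phi^j \tag{18}$$

has hoppings in the octagon only.

The $j=1$ term contributes an error of at most $(\delta+C\delta^2)/\cosh n\kappa'\le\delta e^{Cn\delta}/T_n(\xi)$. The remaining terms contribute at most

$$e^{-n(\kappa'-\eta)}\,\eta^2\sum_{j\ge2}\left(C_1\delta/\eta^2\right)^j,$$

with $C_1$ independent of $\eta$. We choose $\eta=\sqrt{2C_1\delta}+\kappa/4n$, which is below $\kappa'/2$ for small $\delta$. Then $\eta^2$ times the sum is at most $2C_1^2\delta^2/\eta^2\le Cn\delta^{3/2}$, while $e^{-n(\kappa'-\eta)}\le Ce^{Cn\sqrt\delta}/T_n(\xi)$. Adding the two contributions proves (12).

When (10) holds, the upper bound can be reached without spurious FS sheets. For $n\le4$, $h_n$ itself suffices by (15). For $n\ge5$, add $(\Lambda\Phi)^J$ to (18), where $J\ge3$ is the largest odd integer not exceeding $(n+1)/2$. By (10), and by (17) with a fixed small $\eta$, we have $A_1\ge C^{-1}$ and $|A_j|\le C^j$ on $[0,2]$. In $(h-\epsilon_F)/\Phi$, the terms with $j\ge2$ are then dominated by $A_1$ where $|\Phi|$ is below a small constant. Elsewhere they are dominated by $\Lambda^J\Phi^{J-1}$, if the constant $\Lambda$ is large enough. The quotient is thus positive everywhere. Since $n\le2J+2$, the added term is at most $(C\Lambda\delta)^J\le C\delta^3e^{-n\kappa}$ in the window for small $\delta$, so (12) is unaffected. This Hamiltonian may be large far from the FS, and for practical work we prefer (9).

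Besides the symmetry of the square, the proofs of the bounds used only that the contours are lines $z=q(\epsilon)-p(\epsilon)w$ with analytic coefficients and $\dot p\ne0$, that $G\ne0$ on the FS, and that $I(\epsilon)$ is an interval with Lipschitz ends. The linear form persists when direct O-O hopping is included [9]. The bounds therefore carry over to such models wherever the other conditions are met.

## 6 Inter-plane hopping, $t_\perp(\mathbf k)$.

The even and odd $\sigma$-bands of a bi-layer are those of two 4-band Hamiltonians [1]. The hoppings $t^\perp_{ss}$, $t^\perp_{sp}$, $t^\perp_{pp}$, and $t^\perp_{dd}$ merely shift the parameters. A bi-layer Hamiltonian with one orbital per plane has the bands $h_\parallel\mp t_\perp$, and these may be chosen independently. Applying (9) to each parity therefore gives

$$h_\parallel=\tfrac12(h_n^-+h_n^+),\qquad t_\perp=\tfrac12(h_n^--h_n^+). \tag{19}$$

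Both FS sheets are exact, and their velocity errors $1/T_n(\xi^\pm)$ are the smallest possible for index $n$. No expansion in the inter-plane hopping is involved.

For comparison with the customary forms, we now keep only the hopping via $\mathrm{Cu}_s$, and only to first order. Since $\partial F/\partial s=w-d$, half the splitting on the FS is

$$t_\perp=\frac{s^--s^+}2\,\frac{w-d}{G(w)}=\frac{s^--s^+}2\,\frac{v^2}{(w+s)\,G(w)}. \tag{20}$$

For $\dot s=0$, this reduces to the form $v^2(1-2ru)^{-2}$ of Ref. [1], with $r=1/[2(1+s)]$.

*Among all inter-plane hoppings with $|a|,|b|\le n$, the smallest value of the maximal relative deviation from (20) on the FS is $1/T_n(\xi)$. It is attained by*

$$t_{\perp,n}=\tfrac12(s^--s^+)\,(w-d)\,Q_n(w), \tag{21}$$

*which needs only $|a|+|b|\le n$.*

Indeed, by Sect. 3 any candidate is a polynomial of degree at most $n$ in $w$ along the FS. For its relative error to be finite, it must vanish at the node $w=d$. It is thus $\frac12(s^--s^+)(w-d)Q$ with $\deg Q\le n-1$. Its relative error is $1-QG$, which we minimized in Sect. 4.

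The ratios of $v^2$ and of $v^2(1-2ru)^{-2}$ to (20) are proportional to $(w+s)(w-w_0)$ and $(w-w_0)/(w+s)$, respectively. Both are monotonic on $I$ in our examples. With the best prefactor, the error is $(\max-\min)/(\max+\min)$ of the ratio:

| $\epsilon_F$/eV | $v^2$ [12] | $v^2(1-2ru)^{-2}$ [1] | $t_{\perp,1}$ | $t_{\perp,2}$ | $t_{\perp,3}$ |
|---|---|---|---|---|---|
| 1.531 | 42% | 6.7% | 19.0% | 1.84% | 0.18% |
| 2 | 32% | 2.4% | 15.3% | 1.18% | 0.091% |

Hence $t_{\perp,2}$, whose range is no longer than that of $v^2$, is more than twenty times as accurate on the FS. It is also more accurate than the infinite-range form. It vanishes at the nodal point of the FS, but not along the entire diagonal.

## 7 Multi-band Hamiltonians.

For dimpled planes, the contours are no longer lines. The secular determinant of the 8-band Hamiltonian is, however, still a real polynomial in $X=\cos k_x$ and $Y=\cos k_y$ [1]. We now allow any Hamiltonian with this property, and define $\Phi$ and $G$ from its determinant as in (4).

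Let $K$ be the FS, that is, the zero set of $\Phi$ in $[-1,1]^2$. We assume that $K$ is infinite, that $\Phi$ is irreducible over the reals, and that $G\ne0$ on $K$. The last condition says that $\epsilon_F$ is non-degenerate on the FS. Then $\Phi$ and $G$ are coprime, so that

$$Z=\{(X,Y)\in\mathbb C^2:\ \Phi=G=0\}$$

is finite. Its points are the complex wave vectors at which $\epsilon_F$ is a multiple eigenvalue. Their distance from the FS is measured by Siciak's extremal function [11],

$$V(\zeta)=\sup\left\{\frac{\ln|f(\zeta)|}{\deg f}:\ f\text{ a non-constant polynomial},\ \max_K|f|\le1\right\}.$$

It is positive on $Z$, because compact real sets are polynomially convex.

Let $\eta_N$ be the smallest relative velocity error among 1-band Hamiltonians with $|a|+|b|\le N$ which equal $\epsilon_F$ on the FS. *If $Z$ is empty, then $\eta_N=0$ for large $N$. Otherwise $\eta_N>0$ for all $N$, and*

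$$\lim_{N\to\infty}\frac1N\ln\eta_N=-\min_{\zeta\in Z}V(\zeta). \tag{22}$$

This is a statement of Bernstein-Walsh type [11], and we prove it directly. After averaging over the two mirrors, $h$ is a polynomial of degree at most $N$ in $X$ and $Y$. By Bézout's theorem and irreducibility, $h-\epsilon_F=\Phi Q$. The velocity error is again $\rho=1-QG$, with $\deg\rho\le N+C$. If $Z$ is empty, the Nullstellensatz provides a $Q$ with $\rho=0$ on $K$. Otherwise $\rho(\zeta)=1$ for each $\zeta\in Z$, so $\rho$ is not a multiple of $\Phi$ and does not vanish on all of $K$. The definition of $V$ gives $\max_K|\rho|\ge e^{-(N+C)V(\zeta)}$.

For the converse, fix $0<\kappa_1<\min_ZV$. For each $\zeta\in Z$, choose $f_\zeta$ with $f_\zeta(\zeta)=1$ and $\max_K|f_\zeta|\le e^{-\kappa_1\deg f_\zeta}$. The algebra $\mathbb C[X,Y]/(\Phi,G)$ is finite-dimensional and is the direct sum of local algebras, one for each $\zeta$, with units $e_\zeta$ [13]. In the local algebra at $\zeta$, $f_\zeta-1$ is nilpotent. Hence $f_\zeta^{-m}$ is there a terminating binomial series, whose coefficients grow only polynomially with $m$. We can therefore find polynomials $r_{\zeta,m}$, of bounded degree and with polynomially bounded coefficients, such that $r_{\zeta,m}f_\zeta^m\equiv e_\zeta$ modulo $(\Phi,G)$.

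Given $L$, take $m_\zeta=\lfloor L/\deg f_\zeta\rfloor$, and let $\rho$ be the coefficientwise real part of $\sum_\zeta r_{\zeta,m_\zeta}f_\zeta^{m_\zeta}$. With constants which now depend on $\kappa_1$,

$$\rho\equiv1\bmod(\Phi,G),\qquad \deg\rho\le L+C,\qquad \max_K|\rho|\le CL^Ce^{-\kappa_1L}.$$

Division by a Gröbner basis for a degree-compatible order [13] gives $1-\rho=QG+Q'\Phi$, with $Q$ real and $\deg Q\le L+C$. The Hamiltonian $\epsilon_F+\Phi Q$ has range at most $L+C$ and velocity error $\rho$. Letting $L\to\infty$, and then $\kappa_1\to\min_ZV$, proves (22).

If only one band crosses $\epsilon_F$, then $G$ has a fixed sign on $K$, and so does $Q$ once the error is below unity. Adding a large multiple of $\Phi^2$ of that sign to $Q$ removes any spurious sheets without changing the Fermi velocities.

For the 4-band model, $Z$ consists of the points of the complex Fermi curve with $w=w_0$, and Sect. 4 shows that $\min_ZV=\kappa$. For the 8-band parameters of YBa₂Cu₃O₇ we have neither checked irreducibility nor evaluated $V$. Eq. (22) is the low-energy counterpart of Kohn's result [14] that the range of a Wannier function is set by the complex band degeneracy closest to the real zone. For a Hamiltonian which need only be right at the Fermi level, only the degeneracies at that energy count.
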